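\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\Bsig}{\mathsf{B}\Sigma}
\newcommand{\Isig}{\mathsf{I}\Sigma}
\newcommand{\Csig}{\mathsf{C}\Sigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
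\newtheorem{definition}[theorem]{Definition}
\newtheorem*{statement}{Statement}

\title{Jump control and linear-size translation\\ for $\Pi^1_1$-consequences of $\RT^2_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Hou\'erou and Patey showed that $\RCA_0+\BSig_2$ polynomially simulates $\WKL_0+\RT^2_2$ for $\forall\Sigma^0_3$-sentences. We extend the simulation to all $\Pi^1_1$-sentences and make it linear in the size of the proof. For finite axiomatizations of the two theories, a proof of size $n$ of a sentence of size $m$ translates into a proof of size $O(n+m^2)$, and of size $O(n)$ if the sentence is first-order. Thus Hwang's recent conservation theorem comes with no significant speedup. We also show that $\RT^2_2$ cannot be replaced by the tree theorem for pairs: $\TT^2_2$ has a $\Pi_5$-consequence which is unprovable even in $\RCA_0+\ISig_2$. This answers two questions of Patey in the negative.
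\end{abstract}

\section{Introduction}

A conservation theorem says that a strong theory proves no more sentences of a given class than a weak one. It leaves open how long the proofs in the weak theory have to be. One says that $T$ \emph{polynomially simulates} $T'$ for a class $\Gamma$ if a polynomial-time algorithm turns every $T'$-proof of a sentence in $\Gamma$ into a $T$-proof of the same sentence. We say that $T$ \emph{linearly simulates} $T'$ for $\Gamma$ if, in addition, the size of the output is at most a constant multiple of the size of the input.

H\'ajek~\cite{hajek} and Avigad~\cite{avigad} proved that $\RCA_0$ polynomially simulates $\WKL_0$ for $\Pi^1_1$-sentences. Avigad's method is to formalize a forcing construction inside the weak theory, and it has become the standard tool for such results. See Pudl\'ak~\cite{pudlak} for background on proof size.

Ramsey's theorem for pairs and two colors ($\RT^2_2$) implies $\BSig_2$ by Hirst~\cite{hirst}, and is $\Pi^1_1$-conservative over $\RCA_0+\ISig_2$ by Cholak, Jockusch and Slaman~\cite{cjs}. Over weaker theories, progress came one quantifier at a time. Patey and Yokoyama~\cite{py} obtained $\forall\Sigma^0_2$-conservation over $\RCA_0$, which Ko{\l}odziejczyk, Wong and Yokoyama~\cite{kwy} turned into a polynomial simulation. Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy} obtained $\forall\Sigma^0_3$-conservation over $\RCA_0+\BSig_2$, which Le Hou\'erou and Patey~\cite{lp} turned into a polynomial simulation. Both simulations rest on explicit bounds for notions of largeness. Recently, Hwang~\cite{hwang} proved full $\Pi^1_1$-conservation over $\RCA_0+\BSig_2$. Polynomial proof transformations for the conservation theorems over $\ISig_2$ and $\BSig_3$ are announced in~\cite{iy}.

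In this article, we improve the theorem of~\cite{lp} both in the class of sentences and in the bound. Proofs are written in a usual Hilbert calculus, from fixed finite axiomatizations; the conventions are in Section~\ref{sec:proofs}.

\begin{maintheorem}\label{thm:main}
There are a constant $C$ and a polynomial-time algorithm which transforms every $(\WKL_0+\RT^2_2)$-proof of size $n$ of a $\Pi^1_1$-sentence of size $m$ into an $(\RCA_0+\BSig_2)$-proof of that sentence of size at most $C(n+m^2)$. Moreover, $\Bsig_2$ linearly simulates $\WKL_0+\RT^2_2$ for first-order sentences.
\end{maintheorem}

In particular, $\RCA_0+\BSig_2$ polynomially simulates $\WKL_0+\RT^2_2$ for all $\Pi^1_1$-sentences, and this consequence also holds for the usual axiomatizations by schemes. It cannot be extended to $\Sigma^1_1$-sentences, since $\WKL_0$ proves that there is a non-computable set. The dependence on $n$ is optimal, since the sentences $\varphi\to\varphi$ have proofs of linear size and no shorter ones. The term $m^2$ is the cost of one replacement of equivalents in the conclusion, and we do not know whether it can be removed.

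It is natural to try to go further. The tree theorem for pairs $\TT^2_2$ implies $\RT^2_2$, and follows from the Carlson--Simpson lemma $\CSL^1_2$ for 1-variable words. Both are $\forall\Sigma^0_3$-conservative over $\RCA_0+\BSig_2$ by~\cite{lpcsl}, and Patey~\cite[Questions 4.1 and 4.2]{patey} asked whether they are $\Pi^1_1$-conservative. They are not: conservation fails at the very next level.

\begin{maintheorem}\label{thm:tree}
There is a first-order $\Pi_5$-sentence which is provable in $\RCA_0+\TT^2_2$, hence in $\RCA_0+\CSL^1_2$, but not in $\RCA_0+\ISig_2$.
\end{maintheorem}

The conservation result contained in Main Theorem~\ref{thm:main} is Hwang's. We know it through its statement in~\cite{patey} and have not seen its proof. We therefore give a complete proof of the basis theorem that we need (Theorem~\ref{thm:rt}), which may overlap with Hwang's argument and for which we claim no priority. The contributions of this article are the size bounds and Main Theorem~\ref{thm:tree}.

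The article has four parts. Section~\ref{sec:control} recalls the notion of jump control. Section~\ref{sec:comb} establishes it for $\WKL$ and $\RT^2_2$, without any use of largeness. Section~\ref{sec:sim} shows that jump control always yields the bounds of Main Theorem~\ref{thm:main}. Section~\ref{sec:tree} is devoted to $\TT^2_2$.

\subsection{Notation}

We write $\NN$ for the integers of the theory under consideration, and \emph{infinite} means unbounded. The schemes $\Isig_n$ and $\Bsig_n$ are first-order. A superscript $0$ allows set parameters, and $\Bsig_n(Z)$ allows the single parameter $Z$. A \emph{$\Pi^1_1$-sentence} has the form $\forall X\varphi(X)$ with $\varphi$ arithmetical; a block of universal set quantifiers can be contracted to one at a cost polynomial in the size of the sentence.

Binary strings are ordered by the prefix relation $\preceq$ and, when used as oracles, are identified with finite sets. The \emph{columns} of a binary relation $R$ are the sets $R_k=\{x:R(k,x)\}$. A set $H$ is \emph{$i$-homogeneous} for a coloring $f$ if $f$ has value $i$ on every pair from $H$.

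\begin{statement}[Ramsey's theorem for pairs]
$\RT^2_2$: every $f:[\NN]^2\to2$ has an infinite $i$-homogeneous set for some $i<2$.
\end{statement}

\section{Jump control}\label{sec:control}

The theory $\RCA_0^*$ of Simpson and Smith~\cite{ss} is obtained from $\RCA_0$ by replacing $\Sigma^0_1$-induction with $\Delta^0_0$-induction and the totality of exponentiation. The theory $\WKL_0^*$ adds weak K\"onig's lemma. We write $X\le_T Y$ if $X$ is $\Delta_1(Y)$-definable, and $Y'$ for the Turing jump of $Y$. We use the following standard facts (see~\cite[Section 1]{fkwy} and~\cite{hp}).

\begin{itemize}
\item[(F1)] $\RCA_0^*$ proves $\BSig_1$ and the transitivity of $\le_T$. It also proves that if $Z'$ exists, then every $\Sigma^0_1$-formula with set parameters $\le_T Z$ defines a set, and so satisfies induction.
\item[(F2)] In a model of $\Bsig_2(Z)$, the $\Delta_2(Z)$-definable sets form a model of $\RCA_0^*$. In a model of $\Isig_2(Z)$, they form a model of $\RCA_0$.
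\end{itemize}

We also need a tree whose paths code models of $\WKL_0^*$.

\begin{lemma}[Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama {\cite[Lemma 3.2]{fkwy}}]\label{lem:universal}
Let $(M,\cS)\models\RCA_0^*$ and $A\in\cS$. There is an infinite $\Delta_1(A)$-definable binary tree $U$ with the following property. If $W\subseteq M$ is any path through $U$, viewed as a set of pairs, then $(M,\{W_k:k\in M\})\models\WKL_0^*$ and $W_0=A$.
\end{lemma}

The path need not belong to $\cS$. The tree is described explicitly in~\cite{fkwy}, by a formula which does not depend on the model.

A \emph{problem} is a sentence $\forall X(\Phi(X)\to\exists Y\,\Psi(X,Y))$ with $\Phi$ and $\Psi$ arithmetical. We call $X$ an \emph{instance} if $\Phi(X)$ holds, and $Y$ a \emph{solution} to $X$ if $\Psi(X,Y)$ holds.

\begin{definition}
A problem \emph{admits jump control} if $\WKL_0^*$ proves that, whenever $Z'$ exists, every instance $X\le_T Z$ has a solution $Y$ such that $(Z\oplus Y)'$ exists.
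\end{definition}

This is a formal version of the first-jump control of Cholak, Jockusch and Slaman~\cite{cjs}. Its close connection with $\Pi^1_1$-conservation over $\BSig_2$ was discovered in~\cite{fkwy}. Variants are called $\ll^2$-basis theorems in~\cite{iy}, where the one for $\RT^2_2$ is proved from $\ISig_2$, and weakly low basis theorems in~\cite{patey}.

\section{Combinatorics of jump control}\label{sec:comb}

Throughout this section we reason in $\WKL_0^*$ and fix a set $Z$ whose jump exists. By (F1), $\Pi_1(Z)$-formulas define sets, and a total $Z$-computable function can be iterated any finite number of times. For a set $F$, let
\[
J_b(F,t)=\{e<b:\Phi_e^{Z\oplus F}(e)\text{ halts within $t$ steps}\}.
\]
With the usual convention on the use, $J_b(F,t)$ depends only on $F\cap[0,t)$. It is non-decreasing in $t$. Hence
\begin{equation}\label{eq:sandwich}
\text{if } s\le t\le z \text{ and } J_b(F,z)=J_b(F,s), \text{ then } J_b(F,t)=J_b(F,s).
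\end{equation}

We shall decide the jump in blocks, as is customary over $\BSig_2$ (see~\cite{csy}). A \emph{schedule} is a finite increasing sequence $\vec b=(b_0,\dots,b_k)$ with $b_0=0$. The intention is that the jump of the solution below $b_j$ has settled by time $b_{j+1}$. For $y>b_k$, we write $\vec b\cdot y$ for the schedule obtained by appending $y$.

\begin{lemma}\label{lem:greedy}
Let $V$ be a set of schedules such that $(0)\in V$ and every $\vec b\in V$ has an extension $\vec b\cdot y\in V$. Then there is an infinite set $D$ whose non-empty initial segments, listed in increasing order, all belong to $V$.
\end{lemma}

\begin{proof}
Call $(b_0,\dots,b_k)$ \emph{greedy} if, for each $j<k$, $b_{j+1}$ is the least $y$ with $(b_0,\dots,b_j,y)\in V$. By bounded induction, greedy schedules are linearly ordered by extension, and for each $x$ there is a longest one with all terms at most $x$. It has a greedy extension, whose last term exceeds $x$. Let $D$ be the set of last terms of greedy schedules, which exists by $\Delta^0_1$-comprehension.
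\end{proof}

\subsection{Weak K\"onig's lemma}

The next proposition follows from the formalized low basis theorem~\cite{hajek}. We include a proof because it displays the pattern used for $\RT^2_2$.

\begin{proposition}\label{prop:wkl}
$\WKL$ admits jump control.
\end{proposition}

\begin{proof}
Let $T\le_T Z$ be an infinite binary tree. Let $V$ be the set of schedules $(b_0,\dots,b_k)$ such that, for each $z>b_k$, some $\sigma\in T$ of length $z$ satisfies $J_{b_j}(\sigma,z)=J_{b_j}(\sigma,b_{j+1})$ for all $j<k$. This is a $\Pi_1(Z)$-condition, and $(0)\in V$.

Suppose that $\vec b\in V$ has last term $b$ and no extension $\vec b\cdot y\in V$. By iteration, there are $b<y_0<\dots<y_{b+1}$ such that the condition for $\vec b\cdot y_i$ fails at $z=y_{i+1}$ for each $i\le b$. Let $\sigma$ witness the condition for $\vec b$ at $z=y_{b+1}$. By \eqref{eq:sandwich}, the restriction of $\sigma$ to $y_{i+1}$ satisfies all the equations required for $\vec b\cdot y_i$ except possibly the last. So $J_b(\sigma,y_i)\subsetneq J_b(\sigma,y_{i+1})$ for each $i\le b$, which is impossible for subsets of $[0,b)$.

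Let $D$ be given by Lemma~\ref{lem:greedy}. Consider the strings $\sigma\in T$ such that $J_b(\sigma,|\sigma|)=J_b(\sigma,b')$ whenever $b<b'\le|\sigma|$ are consecutive elements of $D$. They form an infinite tree; let $Y$ be a path through it. If $b<b'$ are consecutive in $D$, then $(Z\oplus Y)'\cap[0,b)=J_b(Y,b')$. Thus $(Z\oplus Y)'$ exists by $\Delta^0_1$-comprehension.
\end{proof}

\subsection{Stems and groupings}

Fix a coloring $f:[\NN]^2\to2$ with $f\le_T Z$. As in~\cite{seetapun,cjs}, we build one homogeneous set for each color. We do not choose a reservoir. Instead, we ask that all later integers can be distributed among a bounded number of possible reservoirs.

\begin{definition}\label{def:stem}
Let $\vec b=(b_0,\dots,b_k)$ be a schedule. A \emph{stem} for $\vec b$ is a triple $(c,F_0,F_1)$, where $c:\{0,\dots,k-1\}\to2$, each $F_i\subseteq[0,b_k)$ is $i$-homogeneous, and $F_{c(j)}$ meets $[b_j,b_{j+1})$ for every $j<k$.

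A set $Q\subseteq[b_k,z)$ \emph{respects} this stem \emph{up to $z$} if
\begin{itemize}
\item[(R1)] $f(x,y)=i$ for all $i<2$, $x\in F_i$ and $y\in Q$;
\item[(R2)] for every $j<k$ and every $c(j)$-homogeneous $E\subseteq Q$, possibly empty,
\[
J_{b_j}(F_{c(j)}\cup E,z)=J_{b_j}(F_{c(j)},b_{j+1}).
\]
\end{itemize}
The schedule $\vec b$ is \emph{valid up to $z$} if $[b_k,z)$ can be partitioned into at most $8^{b_k}$ sets, each of which respects some stem for $\vec b$ up to $z$. It is \emph{valid} if it is valid up to every $z>b_k$.
\end{definition}

Validity is a $\Pi_1(Z)$-property. The schedule $(0)$ is valid, using the empty stem and the partition with one cell.

The next lemma is the combinatorial core. It is a finite statement, and all recursions in its proof range over subsets of $[0,y_N)$. The first step builds a grouping, in the sense of Patey and Yokoyama~\cite{py}, from right to left. This way of building finite groupings comes from Ko{\l}odziejczyk and Yokoyama~\cite{ky} and is also used in~\cite{lp}.

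\begin{lemma}\label{lem:step}
Let $\vec b=(b_0,\dots,b_k)$ be a schedule, $b=b_k$ and $N=8^b\cdot4^{b+2}$. Let $N\le y_0<y_1<\dots<y_N$. If $\vec b$ is valid up to $y_N$, then $\vec b\cdot y_i$ is valid up to $y_{i+1}$ for some $i<N$.
\end{lemma}

\begin{proof}
Suppose not, and fix a partition $\mathcal P$ of $[b,y_N)$ witnessing that $\vec b$ is valid up to $y_N$.

\emph{Step 1: a grouping.} We choose non-empty sets $Q_i\subseteq[y_i,y_{i+1})$ for $i=N-1,\dots,0$, in this order. Given the sets $Q_j$ for $j>i$, declare $u,v\in[y_i,y_{i+1})$ equivalent if
\begin{itemize}
\item[(a)] $u$ and $v$ lie in the same cell of $\mathcal P$;
\item[(b)] $f(x,u)=f(x,v)$ for all $x<y_i$;
\item[(c)] $f(u,\min Q_j)=f(v,\min Q_j)$ whenever $i<j<N$.
\end{itemize}
Since $8^b\le N\le y_i$, there are at most $8^b\cdot2^{y_i}\cdot2^N\le8^{y_i}$ classes. As $\vec b\cdot y_i$ is not valid up to $y_{i+1}$, some class respects no stem for $\vec b\cdot y_i$ up to $y_{i+1}$. Let $Q_i$ be such a class.

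For $i<j$, $u\in Q_i$ and $v\in Q_j$, clauses (b) and (c) give
\[
f(u,v)=f(u,\min Q_j)=f(\min Q_i,\min Q_j).
\]
So $f$ is constant on $Q_i\times Q_j$.

\emph{Step 2: one cell and one color.} By (a), at least $4^{b+2}$ of the sets $Q_i$ lie in a single cell $P\in\mathcal P$. By the finite Ramsey theorem, there are $d<2$ and $i_0<\dots<i_{b+1}$ such that every $Q_{i_r}$ is contained in $P$, and $f$ has value $d$ on $Q_{i_r}\times Q_{i_s}$ for $r<s$. Let $(c,F_0,F_1)$ be a stem for $\vec b$ which $P$ respects up to $y_N$.

\emph{Step 3: too many halting computations.} For $1\le r\le b+2$, we construct a non-empty $d$-homogeneous set $E_r\subseteq Q_{i_0}\cup\dots\cup Q_{i_{r-1}}$ such that
\[
|J_b(F_d\cup E_r,\;y_{i_{r-1}+1})|\ge r-1.
\]
For $r=b+2$ this is a contradiction. Start with $E_1=\{\min Q_{i_0}\}$.

Suppose that $E_r$ is given, with $r\le b+1$. Write $Q=Q_{i_r}$, $y=y_{i_r}$ and $z=y_{i_r+1}$. Put $G_d=F_d\cup E_r$ and $G_{1-d}=F_{1-d}$, and extend $c$ by setting $c(k)=d$. By (R1) for $P$, the set $G_d$ is $d$-homogeneous, and it meets $[b,y)$. Hence $(c,G_0,G_1)$ is a stem for $\vec b\cdot y$. By its choice, $Q$ does not respect this stem up to $z$.

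The set $Q$ satisfies (R1), because $Q\subseteq P$ and $f$ has value $d$ on $E_r\times Q$. It also satisfies (R2) for each $j<k$. Indeed, let $E\subseteq Q$ be $c(j)$-homogeneous. Then $G_{c(j)}\cup E=F_{c(j)}\cup E^*$, where $E^*=E_r\cup E$ if $c(j)=d$ and $E^*=E$ otherwise. In both cases $E^*$ is a $c(j)$-homogeneous subset of $P$. By (R2) for $P$ and \eqref{eq:sandwich},
\[
J_{b_j}(G_{c(j)}\cup E,z)=J_{b_j}(F_{c(j)},b_{j+1})=J_{b_j}(G_{c(j)},b_{j+1}).
\]

Therefore (R2) fails for $j=k$: some $d$-homogeneous $E\subseteq Q$ satisfies $J_b(G_d\cup E,z)\ne J_b(G_d,y)$. Since $E\subseteq[y,z)$, the first set properly contains the second. The second has at least $r-1$ elements, as $y\ge y_{i_{r-1}+1}$. The set $E_{r+1}=E_r\cup E$ is $d$-homogeneous, so it is as required.
\end{proof}

\subsection{Ramsey's theorem for pairs}

\begin{theorem}\label{thm:rt}
$\RT^2_2$ admits jump control.
\end{theorem}

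\begin{proof}
Every valid schedule $\vec b$ has a valid extension $\vec b\cdot y$. Otherwise, the function sending $y>b_k$ to the least $z>y$ such that $\vec b\cdot y$ is not valid up to $z$ would be total and $Z$-computable. Iterating it $N$ times from $y_0=N$ would contradict Lemma~\ref{lem:step}. Let $D$ be given by Lemma~\ref{lem:greedy} for the set of valid schedules.

Define a tree whose nodes of length $n$ are the triples $(E_0,E_1,C)$ of subsets of $[0,n)$ such that
\begin{itemize}
\item[(i)] $E_i$ is $i$-homogeneous for each $i<2$;
\item[(ii)] if $b<b'\le n$ are consecutive elements of $D$ and $i=C(b)$, then $E_i$ meets $[b,b')$ and $J_b(E_i,n)=J_b(E_i,b')$.
\end{itemize}
Here $C(b)$ is the value of the characteristic function of $C$. By \eqref{eq:sandwich}, nodes are closed under restriction.

The tree is infinite. Indeed, let $(b_0,\dots,b_k)$ be an initial segment of $D$. It is valid up to $b_k+1$, so $\{b_k\}$ respects some stem $(c,F_0,F_1)$ up to $b_k+1$. By (R2) with $E=\emptyset$ and \eqref{eq:sandwich}, the triple $(F_0,F_1,\{b_j:c(j)=1\})$ is a node of length $b_k$.

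Each node has at most eight successors, so $\WKL$ gives a path $(H_0,H_1,C)$. For some $i<2$, the set $D_i=\{b\in D:C(b)=i\}$ is infinite. By (i) and (ii), $H_i$ is an infinite $i$-homogeneous set. Moreover, if $b\in D_i$ and $b'$ is its successor in $D$, then
\[
(Z\oplus H_i)'\cap[0,b)=J_b(H_i,b').
\]
So $(Z\oplus H_i)'$ exists by $\Delta^0_1$-comprehension.
\end{proof}

\section{Linear simulation of $\WKL_0+\RT^2_2$}\label{sec:sim}

The simulation is a composition of two forcing interpretations, in the spirit of~\cite{avigad,kwy}. The first adds a model of $\WKL_0^*$ containing $Z'$, and the second selects a submodel of $\WKL_0+\RT^2_2$ inside it. Neither changes the first-order universe. Unlike in~\cite{kwy,lp}, there is no case distinction on $\ISig_2$.

\subsection{Proofs and their size}\label{sec:proofs}

We use a Hilbert calculus with primitives $\neg$, $\to$ and $\forall$. It has finitely many propositional schemes, the rules of modus ponens and generalization, and, for each sort of variable, the schemes
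\begin{itemize}
\item[(Q1)] $\forall x\varphi\to\varphi[t/x]$, where $t$ is substitutable for $x$;
\item[(Q2)] $\forall x(\varphi\to\psi)\to(\varphi\to\forall x\psi)$, where $x$ is not free in $\varphi$.
\end{itemize}
Equality is between numbers only. Its finitely many axioms are counted among the axioms of each theory. A proof is a sequence of formulas. The \emph{size} of a formula or proof is its number of symbols, a variable counting as one symbol.

All theories below are finitely axiomatizable, and we fix finite axiomatizations consisting of sentences. Another choice only changes the constants. If $\WKL_0$ is given by its usual schemes, then each instance can be derived from the finite axiomatization in polynomial time, by means of partial truth definitions (see~\cite{pudlak}). So polynomial simulation does not depend on this convention.

\begin{lemma}[Folklore]\label{lem:schematic}
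Let $\Xi$ be a formula with additional predicate letters $B_i$, each of which always occurs with the same tuple $\bar u_i$ of distinct variables. Suppose that $\Xi$ is provable from $T$, with no equality axioms for the $B_i$. Let $\Xi'$ be obtained by replacing each $B_i(\bar u_i)$ with a formula $\beta_i$ in which no variable of $\Xi$ outside $\bar u_i$ is free. Then one can construct in polynomial time a $T$-proof of $\Xi'$ of size $O(|\Xi'|)$, where the constant depends only on $\Xi$ and $T$.
\end{lemma}

\begin{proof}
Take a fixed proof of $\Xi$ and rename its variables to fresh ones, adding derivations of the renamed axioms of $T$. Replace each $B_i(\bar t)$ with $\beta_i[\bar t/\bar u_i]$. No variable is captured, so the result is a proof. It has a bounded number of lines, each of size $O(|\Xi'|)$, and it ends with $\Xi'$ up to the renaming of the variables of $\Xi$. Undoing this renaming involves a bounded number of free variables and of quantifiers at bounded depth. This takes a bounded number of further lines of size $O(|\Xi'|)$.
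\end{proof}

\subsection{A linear forcing translation}

Let $T$ be a finite theory in a finite one-sorted language $\cL$, and let $R$ be a new binary relation symbol. A \emph{notion of forcing over $T$} is a pair of $\cL$-formulas $q\trianglelefteq p$ and $\rho(p,x,y)$ such that $T$ proves:
\begin{itemize}
\item $\trianglelefteq$ is a preorder on its field $\PP$, and $\PP$ is non-empty;
\item if $q\trianglelefteq p$ and $\rho(p,x,y)$, then $\rho(q,x,y)$.
\end{itemize}
For a countable $M\models T$, a filter $G\subseteq\PP^M$ is \emph{generic} if it meets every dense set definable in $M$ with parameters. We then let $R^G(x,y)$ hold if $M\models\rho(p,x,y)$ for some $p\in G$.

\begin{proposition}\label{prop:forcing}
Fix a notion of forcing over $T$ and a finite theory $T'$ in $\cL\cup\{R\}$. Suppose that $(M,R^G)\models T'$ for every countable $M\models T$ and every generic $G$. Then $T$ linearly simulates $T'$ for $\cL$-sentences.
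\end{proposition}

The usual proof establishes monotonicity and reflection by induction on formulas, which costs more than linear size. We avoid both inductions. Monotonicity is built into the outermost quantifiers of each translated formula, as in Fitting's embedding of classical logic into S4~\cite{fitting}, and formulas of $\cL$ are left intact.

\begin{proof}
Let $\pi$ be a $T'$-proof of an $\cL$-sentence $\chi$. We may assume that $\pi$ has no repeated lines. Choose the variables $p$, $q$ and the bound variables of $\trianglelefteq$ and $\rho$ so that they do not occur in $\pi$. Put
\[
\nabla\alpha\;\equiv\;\forall q\,\bigl(q\trianglelefteq p\to\exists p\,(p\trianglelefteq q\wedge\alpha)\bigr).
\]
This says that $\alpha$ holds densely below $p$; it is vacuously true if $p\notin\PP$. If $R$ does not occur in $\varphi$, let $\varphi^*\equiv\nabla\varphi$. For formulas in which $R$ occurs, let
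\begin{align*}
R(s,t)^*&\equiv\nabla\rho(p,s,t), &(\neg\varphi)^*&\equiv\nabla\neg\varphi^*,\\
(\varphi\to\psi)^*&\equiv\nabla(\varphi^*\to\psi^*), &(\forall x\varphi)^*&\equiv\nabla\forall x\varphi^*.
\end{align*}
Then $|\varphi^*|=O(|\varphi|)$, and $\varphi[t/x]^*$ is literally $\varphi^*[t/x]$.

Give $\PP$ the topology whose open sets are the downward closed sets. For any $\alpha$, the formula $\nabla\alpha$ defines the interior of the closure of the set defined by $\alpha$, which is regular open. On regular open sets, the last three clauses compute complement, implication and infimum in the Boolean algebra of regular open sets. If $p$ is not free in $\varphi$, then $\nabla\varphi$ defines $\PP$ or $\emptyset$ according to whether $\varphi$ is true. So $\varphi^*$ is the usual relation ``$p$ forces $\varphi$''. These observations use only that $\trianglelefteq$ is a preorder on $\PP$.

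We derive $\varphi^*$ in $T$, with $p$ free, for each line $\varphi$ of $\pi$ in turn.

\emph{Logical axioms.} First consider the propositional schemes, (Q2), and the case $t=x$ of (Q1). Fix one of these schemes, and specify which of its component formulas contain $R$. There are finitely many cases. The translation of each component has the form $\nabla\alpha$. Replace $\alpha$ by a predicate letter. The letter takes the argument $p$ if the component contains $R$, and the argument $x$ if the scheme allows the quantified variable $x$ to be free in the component. The translated axiom then becomes a fixed formula $\Xi$. By the previous paragraph, $\Xi$ holds for every preorder and every interpretation of the letters, since the schemes are valid in Boolean-valued structures. So $T$ proves $\Xi$ without equality axioms for the letters. By Lemma~\ref{lem:schematic}, the translated axiom has a proof of linear size.

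For a general instance of (Q1), derive $(\forall x\varphi\to\varphi)^*$, generalize on $x$, and instantiate $x$ by $t$. The result is $(\forall x\varphi\to\varphi[t/x])^*$, and the size is again linear.

\emph{Rules.} In the same way, Lemma~\ref{lem:schematic} gives proofs of linear size of
\[
\varphi^*\to\bigl((\varphi\to\psi)^*\to\psi^*\bigr)
\qquad\text{and}\qquad
\forall x\varphi^*\to(\forall x\varphi)^*.
\]
So a generalization costs a constant times the size of its conclusion, and a modus ponens costs a constant times the size of its premise $\varphi\to\psi$. As no line is repeated, each line serves as such a premise at most once.

\emph{Axioms of $T'$.} Let $\varphi$ be one of them. In a countable model of $T$, every condition belongs to a generic filter. By the hypothesis and the forcing theorem, every condition forces $\varphi$. By the completeness theorem, $T\vdash\varphi^*$. There are finitely many such axioms, so these proofs have bounded size.

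We obtain a $T$-proof of $\nabla\chi$ of size $O(|\pi|)$. Since $\PP$ is non-empty, Lemma~\ref{lem:schematic} gives a proof of $(\forall p\,\nabla\chi)\to\chi$ of size $O(|\chi|)$, and $\chi$ follows. The whole construction takes polynomial time.
\end{proof}

\subsection{The two notions of forcing}

Fix problems $\Psf_1,\dots,\Psf_r$ which admit jump control, and let $S=\RCA_0+\Psf_1+\dots+\Psf_r$.

Given a binary relation symbol $R$ and a second-order formula $\varphi$, define $\varphi^R$ by replacing each set variable $X$ with a new number variable $v_X$, and each $t\in X$ with $R(v_X,t)$. Thus $\varphi^R$ says that $\varphi$ holds when sets range over the columns of $R$. Applied line by line, this operation maps proofs to proofs, with a linear increase in size.

Let $Z$ be a unary relation symbol and $W$, $R$ binary ones. Consider the following one-sorted theories, each in a language extending that of the previous one:
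\begin{align*}
T_0&=\Bsig_2(Z),\\
T_1&=T_0+(\WKL_0^*)^W+\text{``$Z$ and $Z'$ are columns of $W$''},\\
T_2&=T_1+S^R+\text{``$Z$ is a column of $R$''}.
\end{align*}

The idea of obtaining a non-speedup result for $\WKL_0^*$ by forcing with the tree of Lemma~\ref{lem:universal} is indicated in~\cite[Section 3]{fkwy}.

\begin{lemma}\label{lem:first}
$T_0$ linearly simulates $T_1$ for sentences in the language of $T_0$.
\end{lemma}

\begin{proof}
By (F2), Lemma~\ref{lem:universal} applies to the $\Delta_2(Z)$-definable sets of any model of $T_0$, with $A=Z\oplus Z'$. Let $U$ be the resulting tree. The conditions are the nodes of $U$ which have extensions in $U$ of every greater length, with longer nodes being stronger. The root is a condition. Let $\rho(\sigma,k,x)$ say that $\sigma(\langle k,x\rangle)=1$.

Every condition $\sigma$ extends to a condition of any given length $n\ge|\sigma|$. Otherwise, each extension of $\sigma$ of length $n$ has, at some level, no extension in $U$. By $\Bsig_2(Z)$ these levels have a common bound, contradicting that $\sigma$ is a condition.

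Hence the union of a generic filter is a path through $U$. By Lemma~\ref{lem:universal}, its columns form a model of $\WKL_0^*$ containing $Z\oplus Z'$. So the generic extension satisfies $T_1$, and Proposition~\ref{prop:forcing} applies.
\end{proof}

\begin{lemma}\label{lem:second}
$T_1$ linearly simulates $T_2$ for sentences in the language of $T_1$.
\end{lemma}

\begin{proof}
The conditions are the numbers $p$ such that $Z\le_T W_p$ and $W_p'$ is a column of $W$. Any $p$ with $W_p=Z$ is a condition. For conditions $p$ and $q$, let $q\trianglelefteq p$ if $W_p\le_T W_q$. Let $\rho(p,k,x)$ say that $W_k\le_T W_p$ and $x\in W_k$. By (F1), this is a notion of forcing over $T_1$.

Let $(M,Z,W)$ be a countable model of $T_1$, let $\cY$ be the set of columns of $W$, and let $G$ be generic. Put
\[
\cS=\{X\in\cY: X\le_T W_p\text{ for some }p\in G\}.
\]
The $k$th column of $R^G$ is $W_k$ if $W_k\in\cS$, and is empty otherwise. So the columns of $R^G$ are exactly the members of $\cS$, and $Z$ is one of them. It remains to check that $(M,\cS)\models S$.

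As $G$ is a filter, any finite list of members of $\cS$ is computable from a single $W_p$ with $p\in G$. Since $W_p'\in\cY$, fact (F1) gives $\Sigma^0_1$-induction with these parameters. A set which is $\Delta^0_1$-definable from them belongs to $\cY$ and is computable from $W_p$, so it belongs to $\cS$. Thus $(M,\cS)\models\RCA_0$.

Let $X\le_T W_p$ be an instance of $\Psf_i$, with $p\in G$, and let $q\trianglelefteq p$. By jump control in $(M,\cY)$, there is a solution $Y\in\cY$ such that $(W_q\oplus Y)'\in\cY$. Any index of $W_q\oplus Y$ is a condition below $q$. So the definable set of conditions $q'$ such that $W_{q'}$ computes a solution to $X$ is dense below $p$. By genericity, $\cS$ contains a solution to $X$. Being an instance or a solution is arithmetical, hence absolute between $\cS$ and $\cY$. So $(M,\cS)\models\Psf_i$, and Proposition~\ref{prop:forcing} applies.
\end{proof}

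\begin{theorem}\label{thm:general}
Let $\Psf_1,\dots,\Psf_r$ admit jump control and let $S=\RCA_0+\Psf_1+\dots+\Psf_r$. Every $S$-proof of size $n$ of a $\Pi^1_1$-sentence of size $m$ can be transformed in polynomial time into an $(\RCA_0+\BSig_2)$-proof of size $O(n+m^2)$. Moreover, $\Bsig_2$ linearly simulates $S$ for first-order sentences.
\end{theorem}

\begin{proof}
An $S$-proof of $\forall X\varphi(X)$ of size $n$ gives a $T_2$-proof of $\forall v\,\varphi^R$ of size $O(n)$, where $v=v_X$. For a subformula $\psi$ of $\varphi$, let $\psi(Z)$ be the result of replacing each $t\in X$ with $Z(t)$. Let $\eta$ be the formula $\forall x(R(v,x)\leftrightarrow Z(x))$. We prove
\[
\eta\to\bigl(\psi^R\leftrightarrow\psi(Z)\bigr)
\]
for all subformulas $\psi$, from the atoms upwards. Each subformula requires a bounded number of lines of size $O(m)$. Since $\exists v\,\eta$ is an axiom of $T_2$, we obtain a $T_2$-proof of $\varphi(Z)$ of size $O(n+m^2)$.

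By Lemmas~\ref{lem:second} and~\ref{lem:first}, it becomes a $T_0$-proof of $\varphi(Z)$ of size $O(n+m^2)$. Replace $Z(t)$ with $t\in X$ throughout. The finitely many axioms of $T_0$ become theorems of $\RCA_0+\BSig_2$, with proofs of bounded size. A final generalization gives $\forall X\varphi(X)$.

If $\varphi$ is a first-order sentence, then $\varphi^R$ is $\varphi$ and the step involving $\eta$ is not needed. We get a $T_0$-proof of $\varphi$ of size $O(n)$. Replacing $Z(t)$ with $t<0$ turns the axioms of $T_0$ into theorems of $\Bsig_2$, and so gives a $\Bsig_2$-proof of size $O(n)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
By Proposition~\ref{prop:wkl} and Theorem~\ref{thm:rt}, Theorem~\ref{thm:general} applies to $\WKL$ and $\RT^2_2$.
\end{proof}

Other basis theorems can be inserted in the same way. Patey~\cite[Proposition 3.1]{patey} proved the following for the Ordered Variable Word theorem $\OVW^0$. Let $\mathcal M$ be a countable model of $\RCA_0+\BSig_2$ topped by $Z$, and let $P$ be of PA degree over $Z'$ with $\mathcal M[P]\models\RCA_0^*$. Then every instance of $\OVW^0$ in $\mathcal M$ has a solution $Y$ with $(Z\oplus Y)'\le_T P$.

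\begin{corollary}
Main Theorem~\ref{thm:main} also holds for $\WKL_0+\RT^2_2+\OVW^0$.
\end{corollary}

\begin{proof}
In a countable model of $\WKL_0^*$ containing $Z'$, the $Z$-computable sets form a model $\mathcal M$ of $\RCA_0+\BSig_2$ topped by $Z$, and $\WKL$ provides a set $P$ as above. By completeness, $\OVW^0$ admits jump control. Apply Theorem~\ref{thm:general}.
\end{proof}

\section{The tree theorem for pairs}\label{sec:tree}

The following statement is due to Chubb, Hirst and McNicholl~\cite{chm}.

\begin{statement}[Tree theorem for pairs]
$\TT^2_2$: for every 2-coloring $f$ of the pairs $\sigma\prec\tau$ of binary strings, there is a set $H$ of strings such that $(H,\preceq)\cong(2^{<\NN},\preceq)$ and $f$ is constant on the comparable pairs from $H$.
\end{statement}

Over $\RCA_0$, $\TT^2_2$ implies $\RT^2_2$, hence $\BSig_2$. It follows from $\CSL^1_2$ (see~\cite[Section 6.2]{lpcsl}).

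Let $\Csig_3$ be the \emph{cardinality principle} stating that no $\Sigma_3$-formula with parameters defines a partial function from a bounded set onto $\NN$. Using a universal $\Sigma_3$-formula, this is a single $\Pi_5$-sentence.

\begin{lemma}[Essentially Paris and Kirby~\cite{pk}]\label{lem:pk}
$\RCA_0+\ISig_2$ does not prove $\Csig_3$.
\end{lemma}

\begin{proof}
Let $a$ be a non-standard element of a model of Peano arithmetic, and let $K$ consist of the elements which are $\Sigma_3$-definable from $a$. Then $K$ is a $\Sigma_3$-elementary substructure and satisfies $\Isig_2$ (see~\cite[Chapter 10]{kaye}). With its $\Delta_1$-definable sets, it is a model of $\RCA_0+\ISig_2$.

In $K$, send $i<a$ to the first coordinate of the least pair satisfying the $i$th $\Pi_2$-formula with parameter $a$, if there is such a pair. This partial function is $\Sigma_3$-definable by $\Bsig_2$. Every element of $K$ is its value at some standard $i$.
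\end{proof}

Seetapun and Slaman~\cite{seetapun} used a model of this kind, one level lower, to show that $\RT^2_2$ is not conservative over $\RCA_0$. There one diagonalizes against boundedly many guesses at a finite part of a solution. On a tree, the next lemma allows a coloring of single nodes to defeat all the guesses at once, and this gains one jump.

\begin{lemma}[$\RCA_0$]\label{lem:antichains}
Let $P_0,\dots,P_{r-1}$ be finite antichains of binary strings, not necessarily distinct, each with at least $r$ elements. Then there are pairwise incomparable strings $\rho_i\in P_i$, for $i<r$.
\end{lemma}

\begin{proof}
Take a longest string $\rho$ in the union, say $\rho\in P_i$, and let $\rho_i=\rho$. A string of another $P_j$ which is comparable with $\rho$ is a prefix of $\rho$, and $P_j$ contains at most one such string. Delete it, and repeat with the $r-1$ remaining antichains, which have at least $r-1$ elements each.
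\end{proof}

\begin{proposition}\label{prop:tt}
$\RCA_0+\TT^2_2$ proves $\Isig_2\to\Csig_3$.
\end{proposition}

\begin{proof}
Let $(M,\cS)\models\RCA_0+\TT^2_2$ with $M\models\Isig_2$. Suppose for a contradiction that
\[
\varphi(i,x)\;\equiv\;\exists y\,\forall z\,\theta(i,x,y,z),
\]
with $\theta$ in $\Sigma_1$, defines a partial function from $[0,k)$ onto $M$. We shall show that $\emptyset'\in\cS$.

Let $\cD$ be the family of $\Delta_2$-definable subsets of $M$. By (F2), $(M,\cD)\models\RCA_0$, and $\theta$ defines a member of $\cD$. We first construct, in $(M,\cD)$, a coloring $h:2^{<\NN}\to2$.

\emph{Intervals.} Let $\mu(x)$ be the least $s>x$ such that every element of $\emptyset'\cap[0,x)$ is enumerated by stage $s$. The function $\mu$ is total, non-decreasing, and belongs to $\cD$. By primitive recursion, let $a_0=0$ and $a_{j+1}=\mu(a_j)$.

\emph{Guesses.} For $i<k$ and $j\in M$, take the least pair $\langle x,y\rangle\le j$ such that $\theta(i,x,y,z)$ holds for all $z\le j$. Let $P^j_i$ be the finite set of strings coded by $x$, or the empty set if there is no such pair.

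If $\varphi(i,x)$ holds, then $P^j_i$ is the set coded by $x$ for all large $j$. Indeed, by $\Pi^0_1$-induction in $(M,\cD)$, there is a least pair $\langle x',y\rangle$ with $\forall z\,\theta(i,x',y,z)$. We have $x'=x$ because $\varphi$ defines a function. By $\BSig_1$, all smaller pairs are refuted by some common stage.

\emph{The coloring.} Let $I_j$ be the set of $i<k$ such that $P^j_i$ is an antichain of size $2k$. Apply Lemma~\ref{lem:antichains}, listing each of these antichains twice, and take the first suitable choice. This gives pairwise incomparable strings $\rho^j_{i,c}\in P^j_i$ for $i\in I_j$ and $c<2$.

For a string $\sigma$ with $a_j\le|\sigma|<a_{j+1}$, let $h(\sigma)=1$ if $\sigma$ extends $\rho^j_{i,1}$ for some $i\in I_j$, and $h(\sigma)=0$ otherwise. By incomparability,
\begin{equation}\label{eq:cones}
\text{if } i\in I_j,\ \sigma\succeq\rho^j_{i,c} \text{ and } a_j\le|\sigma|<a_{j+1}, \text{ then } h(\sigma)=c.
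\end{equation}

\emph{A solution computes $\emptyset'$.} By the limit lemma, there is a $\Delta_1$-definable 2-valued approximation with $h(\sigma)=\lim_s h_s(\sigma)$. The coloring $f(\sigma,\tau)=h_{|\tau|}(\sigma)$ belongs to $\cS$. Let $H\in\cS$ be a $\TT^2_2$-solution to $f$, of color $c$. Each $\sigma\in H$ has arbitrarily long extensions in $H$, so $h(\sigma)=c$.

As $H$ is isomorphic to $2^{<\NN}$, it contains an antichain $P$ of size $2k$. The code of $P$ is a value of the function defined by $\varphi$. So there are $i<k$ and $j_0$ such that $P^j_i=P$ for all $j\ge j_0$.

Let $g(x)$ be the least $y$ such that every $\rho\in P$ has an extension in $H$ whose length lies in $[x,y)$. The function $g$ is non-decreasing, is total by $\BSig_1$, and belongs to $\cS$. For $j\ge j_0$, the string $\rho^j_{i,1-c}\in P$ has no extension in $H$ with length in $[a_j,a_{j+1})$, by \eqref{eq:cones}. Hence $g(a_j)>a_{j+1}$. If $j\ge j_0$ and $a_j\le x<a_{j+1}$, it follows that
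\[
g(g(x))\ \ge\ g(a_{j+1})\ >\ a_{j+2}\ =\ \mu(a_{j+1})\ \ge\ \mu(x).
\]
Thus $g\circ g$ eventually dominates $\mu$, and $\emptyset'\in\cS$.

\emph{The contradiction.} Now $\theta$ defines a member of $\cS$, and $(M,\cS)\models\BSig_2$. So there is $b$ such that, for each $x\le k$, there are $i<k$ and $y<b$ with $\forall z\,\theta(i,x,y,z)$. By bounded $\Pi^0_1$-comprehension, the set of these triples $(i,x,y)$ is coded in $M$. Its projection to the first two coordinates is a coded partial function from $[0,k)$ onto $[0,k]$. This contradicts the finite pigeonhole principle.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:tree}]
The theory $\Isig_2$ is axiomatized by a $\Pi_4$-sentence, so $\Isig_2\to\Csig_3$ is equivalent to a $\Pi_5$-sentence. It is provable in $\RCA_0+\TT^2_2$ by Proposition~\ref{prop:tt}, and unprovable in $\RCA_0+\ISig_2$ by Lemma~\ref{lem:pk}.
\end{proof}

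In particular, the $\forall\Sigma^0_3$-conservation theorems of~\cite{lpcsl} are optimal, and by Theorem~\ref{thm:general}, neither $\TT^2_2$ nor $\CSL^1_2$ admits jump control.

\begin{thebibliography}{99}

\bibitem{avigad} J.~Avigad. Formalizing forcing arguments in subsystems of second-order arithmetic. \emph{Ann. Pure Appl. Logic} 82 (1996), 165--191.

\bibitem{cjs} P.~Cholak, C.~Jockusch and T.~Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66 (2001), 1--55.

\bibitem{csy} C.~T.~Chong, T.~Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.} 230 (2012), 1060--1077.

\bibitem{chm} J.~Chubb, J.~Hirst and T.~McNicholl. Reverse mathematics, computability, and partitions of trees. \emph{J. Symb. Log.} 74 (2009), 201--215.

\bibitem{fkwy} M.~Fiori-Carones, L.~A.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

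\bibitem{fitting} M.~Fitting. An embedding of classical logic in S4. \emph{J. Symb. Log.} 35 (1970), 529--534.

\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993, 185--196.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{hirst} J.~Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{hwang} Hwang. Proof of the $\Pi^1_1$-conservativity of $\RCA_0+\RT^2_2$ over $\RCA_0+\BSig_2$, 2026. Cited after~\cite{patey}, where it is reference 20.

\bibitem{iy} H.~Ikari and K.~Yokoyama. Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic. arXiv:2601.07569.

\bibitem{kaye} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

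\bibitem{kwy} L.~A.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama. Ramsey's theorem for pairs, collection, and proof size. arXiv:2005.06854.

\bibitem{ky} L.~A.~Ko{\l}odziejczyk and K.~Yokoyama. Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs. \emph{Selecta Math.} 26 (2020).

\bibitem{lpy} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. arXiv:2404.18974v3.

\bibitem{lp} Q.~Le Hou\'erou and L.~Patey. Largeness notions and polytime translation for $\forall\Sigma^0_3$-consequences of $\RT^2_2$. arXiv:2602.11906.

\bibitem{lpcsl} Q.~Le Hou\'erou and L.~Patey. $\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words. arXiv:2607.28116.

\bibitem{pk} J.~Paris and L.~Kirby. $\Sigma_n$-collection schemas in arithmetic. In \emph{Logic Colloquium '77}, North-Holland, 1978, 199--209.

\bibitem{patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.

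\bibitem{py} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330 (2018), 1034--1070.

\bibitem{pudlak} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, North-Holland, 1998, 547--637.

\bibitem{seetapun} D.~Seetapun and T.~Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{ss} S.~Simpson and R.~Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31 (1986), 289--306.

\end{thebibliography}

\end{document}
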